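\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ltop}{<_{\mathrm{top}}}
\newcommand{\lbot}{<_{\mathrm{bot}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\numberwithin{equation}{section}

\title[A Masur--Veech theorem for infinite-type IETs]{A Masur--Veech theorem for infinite-type interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study infinite-type IETs whose lengths are independent exponential random variables, the analogue of Lebesgue measure on a finite-dimensional simplex. For every proper and irreducible tail-reversing permutation, we prove that almost every IET is minimal and uniquely ergodic if the $n$-th length has mean at most $\exp(-n^6)$. For the inverse permutation and the permutation of the Baker's surface, we reach nearly exponential decay: the result holds for means $\exp(-n^\beta)$ with any $\beta>1$, and even for $\exp(-n\log^{101}n)$. The proofs rest on a surgery which adds periodic words to an IET, and on a martingale given by cross-ratios along a Teichm\"uller disc.
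\end{abstract}
\maketitle

\section{Introduction}

An \textit{interval exchange transformation} (IET) cuts an interval into countably many pieces and rearranges them by translations. For finitely many pieces and an irreducible permutation, unique ergodicity is typical in two senses. It holds on a residual set of lengths, by Keane and Rauzy \cite{KR}, and on a set of full measure, by Masur \cite{Mas} and Veech \cite{Vee}.

Fougeron and Schmidhuber \cite{FS} recently extended the first statement to the \textit{tail-reversing} IETs of infinite type. Their basic example is the \textit{inverse permutation}, which reverses the order of a sequence of consecutive intervals. They leave open the extension of the second statement, and this is the subject of the present paper.

There is no Lebesgue measure on the infinite simplex $\Delta$ of lengths, and any substitute prescribes a rate of decay. The difficulty lies in this rate. The slower the decay, the less time the first $N$ intervals have to mix before orbits begin to meet the next one.

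\subsection*{Relation to previous works}
The results of \cite{FS}, and those of M\'alaga Sabogal and Troubetzkoy \cite{MT}, concern Baire category. Trevi\~no \cite{Tre1,Tre2} gave criteria for ergodicity and unique ergodicity in infinite genus, which take control of the renormalization as a hypothesis. Hooper \cite{Hoo} and Bruin and Lukina \cite{BL} treated special renormalizable or rational parameters. We do not know of an earlier almost-everywhere unique ergodicity theorem for tail-reversing IETs.

We borrow several ideas from the finite-type theory. Deducing unique ergodicity from lower bounds on the measures of words is due to Boshernitzan \cite{Bos}; see \cite{CC} for a quantitative version. Our variant uses a Poincar\'e inequality, in the spirit of \cite{Tre1}. Our surgery is based on the order condition of Ferenczi and Zamboni \cite{FZ}. Potential theory on Teichm\"uller discs is familiar from the work of Kontsevich and Forni, see \cite{For}.

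\subsection{Content of the paper}
Let $q=(q_n)_{n\ge1}$ be a nondecreasing positive sequence with $\sum 1/q_n<\infty$. Let $\PP_q$ be the law of independent exponential variables $\lambda_n$ with means $1/q_n$. Dividing $\lambda$ by its sum does not affect the dynamics, and gives a probability measure of full support on $\Delta$. With finitely many intervals, this construction gives the Lebesgue measure class.

We call an IET \textit{equidistributed} if each of its infinite forward or backward orbits equidistributes for normalized Lebesgue measure. Such an IET is minimal and uniquely ergodic. Our first result concerns the \textit{admissible} permutations of Definition \ref{def:adm}. They include all proper and irreducible tail-reversing permutations, that is, all those covered by \cite[Theorem B]{FS}.

\begin{theoremA}
Let $\Pi$ be admissible and let $q_n\ge\exp(n^6)$ for large $n$. Then $T_{(\Pi,\lambda)}$ is equidistributed, hence minimal and uniquely ergodic, for $\PP_q$-almost every $\lambda$.
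\end{theoremA}

We call $\Pi$ \textit{nested reversing} if the bottom order is the reverse of the top order and, for each $k$, the letters larger than $k$ are consecutive. The inverse permutation is of this kind. So is the permutation of the Baker's surface \cite{DHV}, in which two tails accumulate at the same point. Our main result is the following.

\begin{theoremB}
Let $\Pi$ be nested reversing and assume that
\begin{equation}\label{eq:gap}
\log (q_{n+1}/q_n)\ge(\log\log q_n)^{100}\qquad\text{for large } n .
\end{equation}
Then $T_{(\Pi,\lambda)}$ is equidistributed, hence minimal and uniquely ergodic, for $\PP_q$-almost every $\lambda$.
\end{theoremB}

Condition \eqref{eq:gap} holds for $q_n=\exp(n^\beta)$ with any $\beta>1$, and for $q_n=\exp(n\log^{101}n)$. The exponents $6$ and $100$ are not optimized. Our method does not reach exactly exponential decay.

Theorem A follows by comparison with one finite-type IET at a time. Theorem B needs more. We show that on a hyperelliptic surface with about $N$ sides, any two points are likely to share a long flat cylinder within a Teichm\"uller time $N$, up to logarithms. Under \eqref{eq:gap}, almost $N$ new intervals may appear during that time, and they could trap some orbits. We exclude this by showing that trapped points would have to follow more periodic words than a random IET possesses.

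\section{Preliminaries}
We fix notation and reduce equidistribution to a statement about words. The letters $C,c$ denote positive absolute constants.

\subsection{Permutations and words}
A \textit{permutation} $\Pi$ is a pair of total orders $\ltop,\lbot$ on $\N=\{1,2,\dots\}$ or on a finite subset. Given a summable vector $\lambda\ge0$, let $I_\alpha$ be the open interval of length $\lambda_\alpha$ with left endpoint $\sum_{\beta\ltop\alpha}\lambda_\beta$. The map $T=T_{(\Pi,\lambda)}$ translates it to the interval with left endpoint $\sum_{\beta\lbot\alpha}\lambda_\beta$. A finite permutation on at least two letters is \textit{irreducible} if the two orders have no common nonempty proper initial segment.

\begin{defs}\label{def:adm}
A permutation on $\N$ is \textit{admissible} if it is irreducible on some finite set which contains the least element of one of the orders and the greatest element of one of the orders.
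\end{defs}

It is then irreducible on every larger finite set. For a proper and irreducible tail-reversing permutation, it suffices to take one letter from each group.

For a word $u=u_0\cdots u_{n-1}$, let $I_u=\bigcap_j T^{-j}I_{u_j}$. This is an interval, whose length $\mu_\lambda(u)$ we call the \textit{measure} of $u$. The word is \textit{legal} if its measure is positive. We write $|u|$ for the number of letters and $|u|_v$ for the number of occurrences of $v$ in $u$. For a weight $g=(g_\alpha)$ we put $g(u)=\sum_jg_{u_j}$ and $g\cdot\lambda=\sum g_\alpha\lambda_\alpha$. The weights $q_B$ and $q_{\le k}$ equal $q$ on $B$, respectively on $\{1,\dots,k\}$, and vanish elsewhere.

\subsection{A criterion for equidistribution}

\begin{lem}\label{lem:crit}
Let $\lambda>0$. Assume that for every word $v$ and every $\eta>0$ there are a bounded nonzero weight $g\ge0$ and numbers $\theta,\theta'$ such that all sufficiently long legal words $u$ satisfy
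\[
\big||u|_v-\theta g(u)\big|+\big||u|-\theta' g(u)\big|\le \eta\, g(u)/(g\cdot\lambda).
\]
Then $T$ is equidistributed.
\end{lem}

\begin{proof}
Integrating over the initial point shows that $\theta\,(g\cdot\lambda)$ and $\theta'\,(g\cdot\lambda)$ are within $\eta$ of $\mu_\lambda(v)$ and $\|\lambda\|_1$. Hence $|u|_v/|u|\to\mu_\lambda(v)/\|\lambda\|_1$ uniformly as $|u|\to\infty$. In particular every infinite itinerary contains all letters, so none is periodic. By Poincar\'e recurrence no interval has a constant itinerary, so $\max_{|v|=n}\mu_\lambda(v)\to0$. Equidistribution follows.
\end{proof}

\section{Adding periodic words}
We describe how the measures of words change when a periodic word is added to the length vector. Since $\PP_q$ transforms simply under translations, this gives all our estimates on the random lengths.

\subsection{The surgery}
For a cyclic word $\gamma$, let $\gamma(u)$ be the number of occurrences of $u$ per period of $\gamma^\infty$. We also write $\gamma$ for the vector $(\gamma(\alpha))_\alpha$. A set of pairs of letters is \textit{monotone} if it contains no $(a,b),(a',b')$ with $a\lbot a'$ and $b'\ltop b$.

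\begin{lem}\label{lem:add}
Let $\nu=\sum c_i\gamma_i$ with $c_i\ge0$ and $\sum c_i|\gamma_i|<\infty$. Let $\mathcal V$ be a set of words closed under taking factors. Assume that for each $v\in\mathcal V$ the set of pairs $(a,b)$ with $(\mu_\lambda+\nu)(avb)>0$ is monotone. Then
\[
\mu_{\lambda+\nu}(avb)=\mu_\lambda(avb)+\nu(avb)\qquad\text{for all } v\in\mathcal V \text{ and all letters } a,b.
\]
The assumption holds if all such words $avb$ with $\nu(avb)>0$ are legal for $\lambda$.
\end{lem}

\begin{proof}
For any IET, $I_v$ is partitioned up to a null set by the intervals $T(I_{av})$, in the bottom order of $a$, and by the intervals $I_{vb}$, in the top order of $b$. So the matrix $(\mu(avb))_{a,b}$ has monotone support and marginals $\mu(av)$, $\mu(vb)$. A nonnegative matrix with monotone support is determined by its marginals, since the mass of a product of initial segments is the smaller of their marginal masses. The claim follows by induction on $|v|$.
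\end{proof}

\subsection{Lower bounds for the measures of words}
An \textit{$L$-block} is a word $avb$, where $a,b$ are letters and $q(v)\le L<q(vb)$. Every infinite sequence begins with exactly one $L$-block.

Consider first an irreducible exchange on $F=\{1,\dots,k\}$, and let $L\ge q_k$. Its \textit{block graph} has the legal $L$-blocks as vertices, with an arrow $e\to e'$ if $e$ without its first letter is a prefix of $e'$. The first letters along an infinite path spell a sequence which begins, at each position, with the corresponding block. For almost every $\lambda$ the exchange has no connection and is minimal \cite{Kea}, so the graph is strongly connected.

The left endpoint of each $I_e$ lies on the one-sided backward orbit of the left endpoint of some $I_\alpha$, at $q$-distance at most $2L$. Therefore
\begin{equation}\label{eq:size}
\sum_{e\text{ legal block}}q(\text{first letter of }e)\le 3kL .
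\end{equation}
A \textit{cell} is the set of all length vectors having a given set of legal $L$-blocks.

\begin{lem}\label{lem:finite}
For the exchange on $F$, with probability at least $1-6k^2L\varepsilon$, all legal words with $q(u)\le L$ have measure at least $\varepsilon$.
\end{lem}

\begin{proof}
Call a legal block \textit{extreme} if it is the leftmost or the rightmost one with its first letter. There are at most $2k$ of these, and they depend only on the cell. Given $u$, the left end of $I_u$ meets the left end of a letter at some position, and the right end meets the right end of a letter at some position. The factor of $u$ between these two positions has the same measure as $u$, and is a prefix of an extreme block. So it suffices to treat extreme blocks.

Fix a cell $\mathcal C$ of positive probability and an extreme block $e$. Let $\gamma$ be spelled by a simple cycle through $e$, so that $q(\gamma)\le3kL$. By Lemma \ref{lem:add}, translation by $\varepsilon\gamma$ maps $\mathcal C$ into $\mathcal C\cap\{\mu(e)\ge\varepsilon\}$. It multiplies probabilities by $e^{-\varepsilon q(\gamma)}$. Hence $\PP_q(\mu(e)<\varepsilon\mid\mathcal C)\le3kL\varepsilon$.
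\end{proof}

We now put back the remaining letters. Simply inserting them would change all translations, and the error would grow along orbits. We insert each of them together with a periodic word instead.

\begin{prop}\label{prop:words}
Let $\Pi$ be admissible, $k$ large and $L\ge q_k$. Outside an event of probability at most
\[
6k^2L\varepsilon+5kL\sum_{\alpha>k}1/q_\alpha ,
\]
there is a minimal exchange $\widetilde T$ on $F$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item A word in $F$ with $q(u)\le L$ is legal for $T$ if and only if it is legal for $\widetilde T$. Its measure is then at least $\varepsilon$.
\item A legal word of $T$ with $q_{\le k}(u)\le L$ has at most one occurrence of a letter $\alpha>k$. If it has one, its measure is $\lambda_\alpha$, and it stays legal when $\alpha$ is replaced by a letter $\alpha'>k$ placed in the same way relative to $F$ in both orders.
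\end{enumerate}
We may also require the lengths of $\widetilde T$ to avoid a given set of probability $p$, at the cost of adding $p$ to the bound.
\end{prop}

\begin{proof}
Let $\widetilde T$ be an exchange on $F$ without connection, with lengths $\tilde\lambda$. Regard each $\alpha>k$ as an interval of length zero, at a point $a_\alpha$ on top and at a point $b_\alpha$ at the bottom. Let $o_\alpha$ be the shortest word of weight $>L$ read forward from $b_\alpha$, and $i_\alpha$ the shortest one read just before reaching $a_\alpha$. At the two ends of the interval we use one-sided orbits. These words are lexicographically extreme extensions of a neighbouring letter, so they depend only on the cell.

Using a simple path in the block graph, choose a word $\gamma_\alpha$ in $F$ which starts with $o_\alpha$, ends with $i_\alpha$, and whose factors $avb$ with $q(v)\le L$ are legal. By \eqref{eq:size} we can take $q(\gamma_\alpha)\le5kL$. We make this choice once for each cell. Given $(\lambda_\alpha)_{\alpha>k}$, put $\nu=\sum_{\alpha>k}\lambda_\alpha\,(\alpha\gamma_\alpha)$.

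Lemma \ref{lem:add} applies to $\tilde\lambda$, $\nu$ and $\mathcal V=\{v:q_{\le k}(v)\le L\}$. Indeed, if $v$ contains a letter $>k$, there is at most one pair $(a,b)$. Otherwise each pair is realized by a point of $\overline{I_v}$, where $a$ is a bottom letter at this point and $b$ is a top letter at its image after reading $v$. Both depend monotonically on the point. Monotonicity could thus fail only at a point offering a choice for both $a$ and $b$. This requires a connection, or letters $>k$ at the same end of both orders, which admissibility excludes.

So $\lambda=\tilde\lambda+\nu$ satisfies (a) and (b) whenever $\tilde\lambda$ satisfies Lemma \ref{lem:finite}. For fixed $(\lambda_\alpha)_{\alpha>k}$, the map $\tilde\lambda\mapsto(\lambda_\alpha)_{\alpha\le k}$ is a translation on each cell. It is injective, because the cell can be read from the legal words of $T$. It multiplies the density by at least $\exp(-5kL\sum_{\alpha>k}\lambda_\alpha)$. Integrating over $(\lambda_\alpha)_{\alpha>k}$ gives the bound.
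\end{proof}

\subsection{Counting periodic words}
A small set of letters cannot dominate many different periodic words.

\begin{prop}\label{prop:count}
Let $B\subset\N$ be finite, $0<\theta\le1$, $L>0$ and $p\in\N$. With probability at least $1-e^{-p}$, there are at most $10(|B|+p)/\theta$ primitive cyclic words $\gamma$ such that $L\le q(\gamma)\le2L$, $q_B(\gamma)\ge\theta q(\gamma)$, and some conjugate of $\gamma$ has a legal twelfth power.
\end{prop}

\begin{proof}
Among the primitive cyclic words satisfying the two inequalities, let $\mathcal N$ count those for which all $5L$-blocks of $\gamma^\infty$ are legal. These include the words of the statement. Let $\mathcal N'$ count those for which all these blocks have measure at least $1/q(\gamma)$.

Each such block contains two periods. By the Fine--Wilf theorem, blocks coming from different words, or from different positions in a period, are different, so their intervals are disjoint. Hence $\theta\mathcal N'\le G:=\sum_{\alpha\in B}q_\alpha\lambda_\alpha$.

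Suppose $\gamma_1,\dots,\gamma_p$ are counted by $\mathcal N$. By Lemma \ref{lem:add}, they are counted by $\mathcal N'$ after translating $\lambda$ by $\sum\gamma_i/q(\gamma_i)$. This translation multiplies probabilities by $e^{-p}$. Summing over $p$-tuples of distinct words,
\[
\EE\,\mathcal N(\mathcal N-1)\cdots(\mathcal N-p+1)\le e^p\,\EE(G/\theta)^p\le\big(e(|B|+p)/\theta\big)^p .
\]
Markov's inequality concludes the proof, since $e^2<9$.
\end{proof}

\section{Almost sure unique ergodicity for admissible permutations}
We show that a random exchange of $d$ intervals equidistributes after polynomially many scales, and transfer this to $T$.

\subsection{A contraction estimate}
Let $\widehat T$ be a minimal subshift with an invariant probability measure, and put $\mathsf A_nG=\frac1n\sum_{j<n}G\circ\widehat T^j$.

\begin{lem}\label{lem:contract}
Assume there are at most $V$ words of length $2n$, each of measure at least $\varepsilon$, and let $R\ge\max(1,V/(\varepsilon n^2))$. If $G$ has mean zero and depends on the first $n$ symbols, then
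\[
\|\mathsf A_{2n}G\|_2^2\le\Big(1-\frac1{5R}\Big)\|G\|_2^2,\qquad\|\mathsf A_{2n}G\|_\infty\le2\sqrt R\,\|G\|_2 .
\]
\end{lem}

\begin{proof}
Put $H=\mathsf A_nG$ and $D=\|G-G\circ\widehat T^n\|_2^2=n^2\|H-H\circ\widehat T\|_2^2$. The function $H$ lives on the vertices of the connected graph whose edges are the words of length $2n$. Cauchy--Schwarz along a simple path gives
\[
\|H\|_\infty^2\le(\max H-\min H)^2\le RD .
\]
Since $\mathsf A_{2n}G=\frac12(H+H\circ\widehat T^n)$, the second bound follows. Also $\mathsf A_{2n}G=\frac12\mathsf A_n(G+G\circ\widehat T^n)$, so $\|\mathsf A_{2n}G\|_2^2\le\min(RD,\|G\|_2^2-D/4)$. This gives the first bound.
\end{proof}

\subsection{Proof of Theorem A}
The tails $\rho_d=\sum_{\alpha>d}1/q_\alpha$ are eventually at most $\exp(-d^6)$. Hence $\rho_d\le\exp(-2d^{9/2})\rho_{d-1}$ for infinitely many $d$. We take such $d$ and put $L=q_d\exp(d^{9/2})$. Since $1/q_d=\rho_{d-1}-\rho_d$, we have $dL\rho_d\to0$.

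Let $\widetilde T$ be the random exchange on $\{1,\dots,d\}$. Let $\widehat T$ be the tower over it with heights $g_\alpha=\lceil q_\alpha\rceil$, coded by its floors. Its total mass is at most $3d$ with probability $1-o(1)$. For $n\ge g_d$ it has at most $3dn$ words of length $2n$, since each iterate adds at most $d$ discontinuities. Each of them corresponds to a word of $\widetilde T$ of weight at most $4n$.

Apply Lemma \ref{lem:finite} with $\varepsilon=1/(nd^2\log d)$. For each such $n$, with probability $1-o(1)$, Lemma \ref{lem:contract} holds with $R=9d^4\log d$. By Markov's inequality, with probability $1-o(1)$ it holds for at least half of the scales
\[
n_j=3^jd\,g_d,\qquad 0\le j<j_1=\lfloor d^{9/2}/2\rfloor .
\]

Fix a word $v$, possibly empty, and let $d$ be large. Let $G_0$ be the indicator of $I_v$ in the base of the tower, minus its mean $\theta_v$. Put $G_{j+1}=\mathsf A_{2n_j}G_j$. Then $G_j$ depends on $n_j$ symbols, and Lemma \ref{lem:contract} gives $\|G_{j_1}\|_\infty\le d^{-3}$. The function $G_{j_1}$ is a convex combination of the $G_0\circ\widehat T^i$ with $i\le n_{j_1}$, and $n_{j_1}\le d^{-4}L$. Hence
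\[
\big||u|_v-\theta_vg(u)\big|\le Cd^{-3}g(u)
\]
for all legal words of $\widetilde T$ with $L/4\le q(u)\le L$. For empty $v$ we read $|u|_v=|u|$.

By Proposition \ref{prop:words} with $\varepsilon=1/(d^3L)$, with probability $1-o(1)$ every long legal word of $T$ is a concatenation of such words and of isolated letters $>d$, up to a bounded prefix and suffix. Put $g_\alpha=0$ for $\alpha>d$; then $g\cdot\lambda\le3d$ with probability $1-o(1)$. Almost surely all this happens for infinitely many $d$, and Lemma \ref{lem:crit} applies. \qed

\section{Cylinders on hyperelliptic surfaces}
From now on $\Pi$ is nested reversing and \eqref{eq:gap} holds. We suspend the IET with heights adapted to its first $N$ letters, and study the cylinders containing given points as the surface is deformed.

\subsection{The surface}
Changing finitely many $q_n$ preserves the measure class, so we assume $q_1\ge1$ and $q_{n+1}\ge2q_n$. For large $N$ put
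\begin{gather*}
t=\log q_N,\quad M=(\log t)^2,\quad K=M^3,\quad A=M^{40},\quad J=NM^{10},\\
n_0=q_Ne^{2M},\qquad n_{\max}=q_Ne^{2J}.
\end{gather*}
Note that $e^M$ exceeds every fixed power of $t$. Let $d$ be the largest index with $q_d\le t^{20}n_{\max}$. By \eqref{eq:gap}, $N=O(t/M^{50})$ and
\begin{equation}\label{eq:scales}
J=o(t),\qquad d-N\le3N/A,\qquad q_{k+1}\ge e^{3A}q_k\quad(k\ge N-1).
\end{equation}
Merge all letters $>d$ into one letter $d+1$. In this section we fix lengths with $t^{-3}\le q_\alpha\lambda_\alpha\le t$ for $\alpha\le d+1$. This condition has probability $1-o(1)$ as $N\to\infty$.

\subsubsection{The polygon}
Draw a broken line from $(0,0)$ to $(\|\lambda\|_1,0)$ with sides $(\lambda_\alpha,\tau_\alpha)$ in the top order, as follows. For $\alpha<N$, the endpoint of side $\alpha$ which faces the larger letters has height $q_\alpha$. The sides $\alpha>N$ are horizontal, and we call them \textit{tail sides}. This determines $\tau_N$, and $\tau$ depends only on $q$.

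The line and its image by the symmetry about $(\|\lambda\|_1/2,0)$ bound a polygon. Gluing opposite sides gives a translation surface $S$, with coordinates $(X,Y)$ and singular set $\Sigma$ formed by the vertices. The total cone angle is $2\pi d$. Let $h_\alpha$ be the sum of the heights of the two endpoints of side $\alpha$. Then
\begin{equation}\label{eq:h}
q_\alpha\le h_\alpha\le2q_\alpha\quad(\alpha<N),\qquad 0\le h_\alpha\le2q_{N-1}\quad(\alpha\ge N),
\end{equation}
and $S$ has area $h\cdot\lambda\le t^2$.

The symmetry induces an involution $\iota$ of $S$. The quotient $S/\iota$ is a sphere, in which $\Sigma$ is a single point. By a cylinder we mean a maximal flat cylinder in $S\setminus\Sigma$. Every cylinder is $\iota$-invariant: otherwise it would embed in the sphere, with a singular point on each side.

Each boundary component of a cylinder contains a saddle connection which is not a tail side. Otherwise, as tail sides are $\iota$-invariant, the cylinder would lie on both sides of its whole boundary and fill $S$. The total cone angle would then be at most $2\pi(d+1-N)$.

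\subsubsection{Frames}
A \textit{frame} is a point $\omega$ of the upper half-plane, and we write $y=\operatorname{Im}\omega$. It gives $S$ the complex coordinate $X+\omega Y$ and the corresponding flat metric. The frame is \textit{tame} if all saddle connections other than tail sides have length at least $e^{-M}\sqrt y$.

A point is \textit{$\kappa$-deep} in a cylinder if its distance to the boundary is at least $\kappa$ times the circumference. In a given frame, a point is $1$-deep in at most one cylinder. Two points are \textit{jointly $\kappa$-deep} if they are $\kappa$-deep in the same cylinder.

The lengths of the tail sides do not depend on the frame, and successive ratios are at least $10^{10}$. In a tame frame we can therefore choose $r\in\{10^{-2},10^{-7}\}\cdot e^{-M}\sqrt y$ so that all closed geodesics and saddle connections have length at least $100r$, except for some consecutive tail sides of total length at most $r/100$.

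Let $\delta$ be the distance to $\Sigma$. Around the singular point of $S/\iota$, the corners follow each other in the order of the broken line. Remove the corners adjacent to the short sides, and a further angle $2\pi$ at each end. The remaining directions span an embedded Euclidean sector of radius $2r$, whose angle is comparable to $N$. The set $\{\delta=r\}/\iota$ is a single closed curve. It lies in this sector, except for an arc of length at most $Cr$ around the short sides.

Fix a horizontal ray from $\Sigma$ in the middle of the corners not adjacent to tail sides. Let $\zeta_\rho$ be its point at distance $\rho$ from $\Sigma$.

\subsection{The cross-ratio}
Let $z_\omega$ uniformize $S/\iota$ in the frame $\omega$, with $z_\omega(\Sigma)=\infty$. For fixed points $x,x',\zeta_\rho$, distinct in $S/\iota$, put
\[
U(\omega)=\log\left|\frac{z_\omega(x)-z_\omega(\zeta_\rho)}{z_\omega(x)-z_\omega(x')}\right| .
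\]
The Beltrami coefficient of the frame depends holomorphically on $\omega$. By the Ahlfors--Bers theorem \cite{Ahl1}, so does this cross-ratio. Hence \emph{$U$ is harmonic}. The next lemma shows that it detects common cylinders.

\begin{lem}\label{lem:U}
Let $\omega$ be tame, with $\delta(x),\delta(x')\ge10r$ and $D:=N^{-1}\log(r/\rho)\ge1$. Let $E=\log_+(r/\sigma)$, where $\sigma$ is the distance from $x$ to $\{x',\iota x'\}$. Let $\kappa\ge M$.
\begin{enumerate}[label=(\alph*)]
\item $U\ge c\max(D,E)-C$.
\item If $x,x'$ are jointly $\kappa$-deep, then $U\ge c\kappa-C$.
\item If they are not, then $U\le C(\kappa+E)^2+CD$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Lower bounds.} We use Teichm\"uller's estimate \cite[Chapter 4]{Ahl2}: if two continua containing $\{z_1,z_2\}$ and $\{z_3,\infty\}$ have extremal distance $\Lambda\ge c$, then $|z_1-z_2|\le Ce^{-2\pi\Lambda}|z_1-z_3|$.

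The level set $\{\delta=r'\}$ has length at most $CNr'$. So the continua $\{\delta\ge r\}/\iota$ and $\{\delta\le\rho\}/\iota$ have extremal distance at least $cD$. The bound with $E$ comes from the same argument with the distance to $\{x,\iota x\}$, between the levels $\sigma$ and $r$. For (b), use the annulus of points of depth between $1$ and $\kappa$.

\textbf{Upper bound.} Assume $U>0$. Let $f$ be the function
\[
\log|z_\omega-z_\omega(x)|-\log|z_\omega(x')-z_\omega(x)|
\]
on $S$, truncated to $[0,U]$. Its Dirichlet energy is $4\pi U$. Lifting a segment and a ray from the plane, we find a path $P_0$ from $x$ to $x'$ or $\iota x'$ on which $f=0$, and a path $P_1$ from $\zeta_\rho$ to $\Sigma$ on which $f=U$.

We use two forms of the Poincar\'e inequality. The means of $f$ on two embedded discs of comparable size, with a comparable overlap, differ by at most $C\sqrt U$. If $f$ is constant on a path from the centre of a disc to its boundary, its mean on the disc is within $C\sqrt U$ of that constant.

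Since cylinders are $\iota$-invariant, $P_0$ cannot consist of $\kappa$-deep points. Let $p=x$ if $x$ is not $\kappa$-deep, and otherwise let $p$ be a point of $P_0$ of depth exactly $\kappa$. Start from the disc of radius $\min(r,\sigma)/10$ at $p$, which $P_0$ must leave. Double its radius until it is comparable to the injectivity radius. This takes $O(E+M)$ steps, by the bound on the area. Next move across the cylinder, if necessary, to a point $p'$ which is not $1$-deep. This takes $O(\kappa)$ steps.

Now follow a shortest path from $p'$ towards $\Sigma$. Along it the injectivity radius is at least $c\delta$. Otherwise the path would meet a cylinder of much smaller circumference, and the immersed disc of radius $\delta(p')$ at $p'$, which contains no singular point, would make $p'$ deep in that cylinder. So $O(M)$ further discs lead to $\{\delta=r\}$, and then into the sector. At this stage the mean of $f$ is at most $C(\kappa+E)\sqrt U$.

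In logarithmic coordinates, the part of the sector between radii $\rho/2$ and $2r$ is a rectangle with sides comparable to $N$ and $ND$. The means of $f$ on two discs of unit size in it differ by at most $C\sqrt{(\log N+D)U}$. To see this, join them by a chain of $O(\log N+D)$ discs of bounded overlap, with radii doubling up to order $N$, and apply Cauchy--Schwarz. Near $\zeta_\rho$ the mean is at least $U-C\sqrt U$. Since $\log N\le M$, this proves (c).
\end{proof}

\subsection{Cylinders along a Brownian path}
Run a Brownian motion $\omega$ from $i/n_0^2$ until it hits the real axis, at a point $s$. Let $\bar y$ be the running minimum of $y$. The \textit{stretch} $[n,n']$ is the part of the path between the first times at which $y=n^{-2}$ and $y=n'^{-2}$. Its \textit{length} is $\log(n'/n)$.

\begin{defs}
A point $x$ \textit{sees} a cylinder during a stretch if, at some time of the stretch, $x$ is $K$-deep in it and $|s-\operatorname{Re}\omega|\le y$. The stretch is \textit{regular} for $(x,x')$ if at all its times the frame is tame, $|\omega-s|\le e^{M/10}\bar y$, and $x,\iota x,x',\iota x',\Sigma$ are at mutual distances at least $e^{-M}\sqrt y$.
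\end{defs}

\begin{prop}\label{prop:BM}
Fix $x,x'$ and a stretch of length $\ell$. Outside an event of probability at most $e^{-M}$, if the stretch is regular for $(x,x')$, then during it:
\begin{enumerate}[label=(\roman*)]
\item if $\ell=J$, the points $x,x'$ see a common cylinder;
\item if $\ell=M^{17}$, the point $x$ sees a cylinder;
\item if $\ell\le N$, the points $x,x'$ see at most $M+2$ common cylinders.
\end{enumerate}
\end{prop}

\begin{proof}
We \textit{abort} as soon as tameness or the distance condition fails, or $y>e^{M/10}\bar y$. This is a stopping time, and it does not occur in a regular stretch. On a stretch or substretch ending at $n'$ we use $\rho=e^{-2MN}/n'$, so that
\[
M+N^{-1}\log(n'\sqrt y)\le D\le2M+N^{-1}\log(n'\sqrt y).
\]
Since $U$ is harmonic, $U(\omega)$ is a local martingale.

(i) Consider a substretch of length $NM^7$. Stop when we abort or when $x,x'$ are jointly $K$-deep. By Lemma \ref{lem:U}, we have $U\ge cM^7$ at the start and $U\le C_1M^7$ until we stop, for a constant $C_1$. If we reach the end without stopping, then $U\le CM^6$ there. Optional stopping for the nonnegative supermartingale $C_1M^7-U$ shows that we stop with conditional probability at least $c$, whatever the past.

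Suppose the points become jointly $K$-deep at $\omega$. With conditional probability at least $c$, the real part then stays within $\frac12\operatorname{Im}\omega$ of $\operatorname{Re}\omega$ until a length $M$ beyond the end of the substretch. In a regular stretch this implies $|s-\operatorname{Re}\omega|\le\operatorname{Im}\omega$, so both points see the cylinder. There is room for $M^3/2$ successive trials, which proves (i).

(ii) Use substretches of length $M^7$. In each one, replace $x'$ by the horizontal translate of $x$ by $e^{-2M}/n'$. Then $E\ge M^7$ at the start, $E\le2M^7$ throughout, and $E\le M$ at the end. So $U\ge cM^7$ at the start, $U\le CM^{14}$ until we stop, and $U\le CM^6$ at the end if we have not stopped. Each trial now aborts or succeeds with conditional probability at least $cM^{-7}$. There is room for $M^{10}/2$ trials.

(iii) Here $D\le4M$ and $E=0$. Until we abort, $U\ge-C$. Moreover $U\le CM^2$ when the points are not jointly $M$-deep, and $U\ge cM^3$ when they are jointly $K$-deep. So from the first situation, the second is reached with conditional probability at most $1/e$.

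The depth of a point is a fixed fraction of the modulus of its cylinder. Hence if both points see a cylinder, they are jointly $K$-deep in it at some time. Between such times for two different cylinders, they cease to be jointly $M$-deep. The strong Markov property gives (iii).
\end{proof}

\section{Nearly exponential decay}
We now prove Theorem B. To use Proposition \ref{prop:BM} we need tame frames, and for this we show by induction that no orbit visits the letters $N,\dots,d$ too often.

\subsection{The typical event}
Draw $\lambda^0$ from $\PP_q$, build $S$ from it, and run an independent Brownian motion. Put $\lambda=\lambda^0+s\tau$ and $T=T_{(\Pi,\lambda)}$. Since $\sum q_\alpha|s\tau_\alpha|\le2q_N^2|s|\to0$ in probability, the law of $\lambda$ is within $o(1)$ of $\PP_q$ in total variation.

The \textit{flow} on $S$ keeps $X+sY$ constant and increases $Y$ at unit speed. It crosses the sides according to the exchange with lengths $\lambda$, with the letters $>d$ merged. It reads a word $u$ in time $h(u)+O(q_{N-1})$, where we put $h_\alpha=h_{d+1}$ for $\alpha>d$. The \textit{width} of a segment of holonomy $(X,Y)$ is $|X+sY|$.

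With probability $1-o(1)$ the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item Proposition \ref{prop:words}(a),(b) hold with $\varepsilon=t^{-5}/L$, whenever $N-1\le k\le d$ and
\[
\max(q_k,t^{-5}q_N)\le L\le\min(t^{-5}q_{k+1},t^{30}n_{\max}).
\]
\item The bound of Proposition \ref{prop:count} holds with $\theta=1/(4M)$ and $p=\lceil M\rceil$, for all intervals $B\subset[N,d]$ and all powers of two $L\in[q_N,n_{\max}]$.
\item No saddle connection has width zero, and $|\omega-s|\le e^{M/10}\bar y$ throughout $[n_0,n_{\max}]$.
\item Outside an \textit{exceptional} set of pairs $(x,x')$ of measure at most $e^{-M/2}$, the distance condition in regularity holds throughout $[n_0,n_{\max}]$, and Proposition \ref{prop:BM} holds for all stretches used below.
\end{enumerate}
For (E1), use $\varepsilon=t^{-4}/L$ at the powers of two and at the upper ends of the ranges. There are at most $t$ such values, each with failure probability $O(t^{-2})$. Statement (E2) is a union bound. So is (E3), because a Brownian motion started at height $y$ travels a distance $Ry$ before exiting with probability $O(1/R)$.

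For (E4), the stretches used below belong to a deterministic list of size $t^{O(1)}$, so Fubini's theorem and Markov's inequality apply. Under (E3) the path is covered by $t^{O(1)}e^{M/5}$ hyperbolic unit balls. In each ball, the distance condition fails for a set of pairs of measure $t^{O(1)}e^{-2M}$. Here we use that a point close to its image by $\iota$ is close to $\Sigma$ or to a fixed point of $\iota$.

We assume (E1)--(E4) from now on. The rest of the argument is deterministic.

\subsection{Consequences of a frequency bound}
Consider the property
\begin{equation}\tag{$P_k$}
q(u)\le2h(u)+e^{2A}q_k\quad\text{for every legal word $u$ in the letters }1,\dots,k .
\end{equation}
By \eqref{eq:h}, $(P_{N-1})$ holds. For $N\le k\le d$ let
\[
\mathcal R_k=[\,t^{-20}q_k,\ \min(t^{-20}q_{k+1},n_{\max})\,].
\]
These ranges cover $[t^{-20}q_N,n_{\max}]$.

\begin{lem}\label{lem:tame}
Assume $(P_{k-1})$, where $N\le k\le d$. Then every legal word satisfies
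\begin{equation}\label{eq:F}
q_{\le k}(u)\le t^6(h(u)+q_k).
\end{equation}
Moreover, for $n\in\mathcal R_k$:
\begin{enumerate}[label=(\alph*)]
\item a legal word with $h(u)\le n$ either has only letters $\le k$ and measure at least $t^{-32}/n$, or has exactly one occurrence of a letter $\alpha>k$ and measure $\lambda_\alpha$;
\item no closed geodesic, and no saddle connection other than a tail side, has $|Y|\le n/10$ and width less than $t^{-32}/n$;
\item the frames of the stretch $[n_0,n_{\max}]$ with $y=n^{-2}$ are tame.
\end{enumerate}
\end{lem}

\begin{proof}
By (E1), a word between two successive letters $\ge k$ has $q$-weight more than $t^{-5}q_k$. By $(P_{k-1})$ and \eqref{eq:scales}, its $h$-weight is at least $t^{-5}q_k/3$. So $u$ contains at most $1+3t^5h(u)/q_k$ letters $\ge k$. Applying $(P_{k-1})$ between them gives \eqref{eq:F}. Part (a) is then (E1) with $L=t^6(n+q_k)$. All letters $>k$ are placed in the same way relative to the others, so (a) also holds after merging the letters $>d$.

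For (b), take a saddle connection satisfying the two bounds. Follow the flow lines through it up to times $\pm n/5$, measured from the height of its midpoint, and on to the next side. In the developed picture, the lines reading a given word fill a trapezoid without interior singular points. The saddle connection crosses each of these trapezoids completely, so their widths are less than $t^{-32}/n$. By (a), each of them is spanned by a whole tail side.

By (E3), each flow line bounding a trapezoid carries only one singular point. So the tail sides of adjacent trapezoids share an endpoint, and this horizontal chain joins the two ends of the saddle connection. The latter is therefore a tail side. For a closed geodesic, apply this to the boundary of its cylinder.

By (b), in the frame $s+iy$ all saddle connections other than tail sides have length at least $t^{-32}\sqrt y$. By (E3), passing to the frame $\omega$ loses a factor at most $3e^{M/10}$. This proves (c).
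\end{proof}

The next lemma shows that a point follows the cylinders it sees.

\begin{lem}\label{lem:follow}
Suppose $x$ sees a cylinder in a frame with $y=n^{-2}$, and Lemma \ref{lem:tame}(b) holds at the scale $t^{-40}n$. Then the cutting sequence $\gamma$ of the cylinder is a primitive cyclic word which determines it, and $t^{-41}n\le h(\gamma)\le tn$. The orbit of $x$ begins by reading the twelfth power of a conjugate of $\gamma$, within time $20h(\gamma)$.
\end{lem}

\begin{proof}
Let $(X,Y)$ be the holonomy of the core curve, with $Y\ge0$. The circumference is at least $yY$, and at most $t/n$ by the bound on the area. As $|\omega-s|\le\sqrt2\,y$, the width is at most $3t/n$. Lemma \ref{lem:tame}(b) now gives $t^{-41}n\le Y\le tn$.

In time $20Y$ the point $x$ travels at most $30$ circumferences, so it stays in the cylinder. Each side has vertical extent at most $q_{N-1}$, which is much less than $Y$. So $x$ crosses in order the arcs of sides in at least twelve periods of the universal cover of the cylinder. We have $Y=h(\gamma)$. Finally, $\gamma$ is the conjugacy class of a simple closed curve in $\pi_1(S\setminus\Sigma)$, which is free on the sides. So it is primitive and determines the cylinder.
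\end{proof}

We also need a version of Pliss's lemma. It turns one atypical word into a set of points which is too large to be exceptional.

\begin{lem}\label{lem:pliss}
Assume $(P_{k-1})$, $3n\in\mathcal R_k$ and $q_N\le m\le t^{-20}n$. Let $w$ be a legal word in the letters $\le k$ with $n\le h(w)\le3n$. Attach real numbers to its positions, with total sum at least $t^{-4}n$, and with sum at most $t^7(h(u)+m)$ on every factor $u$. Then there is a set $Z\subset S$ of area at least $t^{-50}$ with the following property. During time $t^{-14}n$, each $x\in Z$ reads a factor of $w$ whose initial partial sums are all at least $-t^8m$.
\end{lem}

\begin{proof}
The orbits reading $w$ contain a strip of width $t^{-33}/n$. Let $f(\xi)$ be the sum collected by its central orbit up to time $\xi$, and let $f_*(\xi)=\min_{\xi'\ge\xi}f(\xi')$. The function $f_*$ is nondecreasing and rises by at least $t^{-4}n$. Divide time into intervals of length $m$. On each of them $f_*$ rises by at most $3t^7m$. So the intervals on which it rises have total length at least $t^{-12}n$.

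Such an interval contains a time at which $f=f_*$. On the following interval, therefore, $f\le f_*+4t^7m$. Keep the middle thirds of these following intervals, apart from those in the last $2t^{-14}n$ units of time. All points of the strip at these times have the required property.

Some time window of length $n/10$ contains a fixed proportion of these times. The corresponding part of the strip is embedded, since an overlap would give a closed geodesic excluded by Lemma \ref{lem:tame}(b). This gives the bound on the area.
\end{proof}

\subsection{New letters do not trap orbits}

\begin{prop}\label{prop:P}
Property $(P_k)$ holds for all $N-1\le k<d$.
\end{prop}

\begin{proof}
Let $N\le k<d$ and assume $(P_j)$ for $N-1\le j<k$. Put $n=e^Aq_k$, so that $3n\in\mathcal R_k$. It suffices to prove $q(w)\le2h(w)$ for legal words in the letters $\le k$ with $n\le h(w)\le3n$. Indeed, longer words split into such words, and shorter ones are covered by \eqref{eq:F}. Suppose that $q(w)>2h(w)$.

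\textbf{A set of trapped points.} By \eqref{eq:h}, the letters $\ge N$ carry at least half of $q(w)$. So there is a power of two $b\le d-N$ for which
\[
B=\{\alpha\ge N:\ b\le k+1-\alpha<2b\}
\]
satisfies $q_B(w)\ge q(w)/M$. Put $m=q_{k+1-b}$, so that $m\le e^{-bA}n$. By \eqref{eq:F} for the index $k+1-b$, Lemma \ref{lem:pliss} applies to the weight $q_B-q/(2M)$. Let $Z$ be the resulting set.

Consider the stretch $[e^{-bA/2}n,e^{-bA/4}n]$. Its length $\ell=bA/4$ is at most $N$ by \eqref{eq:scales}. Its frames are tame by Lemma \ref{lem:tame}, so it is regular for all nonexceptional pairs.

\textbf{The points of $Z$ see few cylinders in total.} Let $\gamma$ be the word of a cylinder seen by some $x\in Z$ during this stretch. By Lemma \ref{lem:follow},
\[
e^{-bA/2-M}n\le h(\gamma)\le e^{-bA/4+M}n ,
\]
and a twelfth power of $\gamma$ is a factor of $w$. By the choice of $Z$, we have $q_B(\gamma)-q(\gamma)/(2M)\ge-t^8m$. Since $q(\gamma)\ge h(\gamma)/2\ge e^{A/3}m$, this gives $q_B(\gamma)\ge q(\gamma)/(4M)$. Then \eqref{eq:F} gives $q(\gamma)\le t^7h(\gamma)$, so $q(\gamma)$ lies in one of $O(\ell)$ dyadic ranges. By (E2), the number $\mathcal N$ of these cylinders is at most $C\ell bM^2$.

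\textbf{Each point sees many, and two points share few.} Let $p_\gamma$ be the proportion of $Z$ which sees the cylinder of $\gamma$. Cut the stretch into substretches of length $M^{17}$, and apply Proposition \ref{prop:BM}(ii) to every second one. By Lemma \ref{lem:follow} the cylinders obtained have different periods. Hence $\sum p_\gamma\ge c\ell/M^{17}$.

On the other hand, $\sum p_\gamma^2$ is the mean number of cylinders shared by two points of $Z$. Exceptional pairs form a proportion at most $t^{100}e^{-M/2}$ of $Z\times Z$. So Proposition \ref{prop:BM}(iii) gives $\sum p_\gamma^2\le M+3$. By Cauchy--Schwarz,
\[
c\,\ell^2/M^{34}\le\mathcal N\sum p_\gamma^2\le C\ell bM^3 .
\]
Thus $\ell\le CbM^{37}$, which contradicts $\ell=bM^{40}/4$.
\end{proof}

\subsection{Proof of Theorem B}
By Proposition \ref{prop:P}, Lemma \ref{lem:tame} holds at all scales in $[t^{-20}q_N,n_{\max}]$. Put $n=q_Ne^{3J/2}$ and choose $k$ with $3n\in\mathcal R_k$. A \textit{piece} is a legal word $w$ in the letters $\le k$ with $n\le h(w)\le3n$. By Lemma \ref{lem:tame}(a), every long legal word is a concatenation of pieces and isolated letters $>k$, up to a bounded prefix and suffix. By (E1) no two letters $\ge N$ are adjacent, so $|u|\le2h(u)+1$ for all legal $u$.

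Fix a word $v$, possibly empty. We claim that for large $N$ the ratio $|w|_v/h(w)$ varies by at most $3t^{-4}$ among pieces. Otherwise there are pieces $w,w'$ and numbers $\theta,\theta'\in[0,3]$ with $\theta-\theta'=t^{-4}$ and
\[
|w|_v-\theta h(w)\ge t^{-4}n,\qquad\theta'h(w')-|w'|_v\ge t^{-4}n .
\]
Apply Lemma \ref{lem:pliss} with $m=q_N$ to these two sums, counting an occurrence of $v$ at its first position. We get sets $Z,Z'$ whose product has measure at least $t^{-100}>e^{-M/2}$. So it contains a nonexceptional pair $(x,x')$.

By Proposition \ref{prop:BM}(i), $x$ and $x'$ see a common cylinder during the stretch $[n_0,e^Jn_0]$. By Lemma \ref{lem:follow}, its word $\gamma$ satisfies $e^Mq_N\le h(\gamma)\le t^{-15}n$, and both points begin by reading twelve periods of $\gamma$. Summing over the first period,
\[
\gamma(v)-\theta h(\gamma)\ge-t^8q_N,\qquad\theta'h(\gamma)-\gamma(v)\ge-t^8q_N .
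\]
Hence $h(\gamma)\le2t^{12}q_N$. This is a contradiction, and the claim is proved.

Since $h\cdot\lambda$ is the area of $S$, the inequality of Lemma \ref{lem:crit} holds with $g=h$ and $\eta=Ct^{-2}$. This is a property of $\lambda$ alone, and we have shown that its $\PP_q$-probability tends to $1$ as $N\to\infty$. Almost surely, for every $v$, it holds for infinitely many $N$. Lemma \ref{lem:crit} completes the proof. \qed

\begin{thebibliography}{DHV}
\bibitem[Ah1]{Ahl1} L. Ahlfors, \textit{Lectures on quasiconformal mappings}, Van Nostrand, 1966.
\bibitem[Ah2]{Ahl2} L. Ahlfors, \textit{Conformal invariants}, McGraw-Hill, 1973.
\bibitem[Bos]{Bos} M. Boshernitzan, A condition for minimal interval exchange maps to be uniquely ergodic, \textit{Duke Math. J.} 52 (1985).
\bibitem[BL]{BL} H. Bruin, O. Lukina, Rotated odometers, arXiv:2101.00868.
\bibitem[CC]{CC} J. Chaika, D. Constantine, Quantitative shrinking target properties for rotations and interval exchanges, arXiv:1201.0941.
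\bibitem[DHV]{DHV} V. Delecroix, P. Hubert, F. Valdez, \textit{Infinite translation surfaces in the wild}, arXiv:2403.05424.
\bibitem[FZ]{FZ} S. Ferenczi, L. Zamboni, Languages of $k$-interval exchange transformations, \textit{Bull. London Math. Soc.} 40 (2008).
\bibitem[For]{For} G. Forni, Deviation of ergodic averages for area-preserving flows on surfaces of higher genus, \textit{Ann. of Math.} 155 (2002).
\bibitem[FS]{FS} C. Fougeron, S. Schmidhuber, Rauzy-Veech induction for infinite-type interval exchange transformations, arXiv:2606.30629.
\bibitem[Hoo]{Hoo} W. P. Hooper, The invariant measures of some infinite interval exchange maps, arXiv:1005.1902.
\bibitem[Kea]{Kea} M. Keane, Interval exchange transformations, \textit{Math. Z.} 141 (1975).
\bibitem[KR]{KR} M. Keane, G. Rauzy, Stricte ergodicit\'e des \'echanges d'intervalles, \textit{Math. Z.} 174 (1980).
\bibitem[MT]{MT} A. M\'alaga Sabogal, S. Troubetzkoy, Unique ergodicity for infinite area translation surfaces, arXiv:1908.04019.
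\bibitem[Mas]{Mas} H. Masur, Interval exchange transformations and measured foliations, \textit{Ann. of Math.} 115 (1982).
\bibitem[Tr1]{Tre1} R. Trevi\~no, On the ergodicity of flat surfaces of finite area, \textit{Geom. Funct. Anal.} 24 (2014).
\bibitem[Tr2]{Tre2} R. Trevi\~no, Flat surfaces, Bratteli diagrams, and unique ergodicity \`a la Masur, arXiv:1604.03572.
\bibitem[Vee]{Vee} W. Veech, Gauss measures for transformations on the space of interval exchange maps, \textit{Ann. of Math.} 115 (1982).
\end{thebibliography}

\end{document}
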